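# On factorized ground states of the quantum many-body problem in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all systems of $N\ge 3$ identical bosons with pair interaction, in any dimension, whose ground state is a product of factors involving at most $(N+1)/2$ particles each. The singularities at collisions are assumed to be carried by pair factors, which is automatic for bounded, Coulomb and one-dimensional contact interactions. The only such states are Gaussians and the one-dimensional states of Sutherland–Calogero type. For different particles, we reduce the real equation
$$|\nabla\varphi_1(x)+\nabla\varphi_2(y)+\nabla\varphi_3(z)|^2=F_1(x)+F_2(y)+F_3(z),\qquad x+y+z=0,$$
in $\mathbb R^d$ completely to its one-dimensional case.

&nbsp;

Products of few-body factors have served as trial ground states of Bose systems since the work of Bijl and Jastrow [Bi 1940], [Ja 1955]. One starts with pair factors and, following Feenberg [Fe 1974], improves the approximation with factors for triples, quadruples and so on. For a few one-dimensional systems the first step is already exact. The search for these systems leads to functional equations that are solved by elliptic functions [Su 1975], [Ca 1975], [BP 1996].

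Here we ask when such a product can be exact in a space of arbitrary dimension, with factors of arbitrary order. We show that higher factors never help: a product that terminates at an order not exceeding $(N+1)/2$ already terminates at order two. We then solve the functional equation for the pair factors in every dimension. The Appendix treats external fields and curved spaces.

**1.** We begin with the setting and the known results. Let $X=\mathbb R^d/\Lambda$, where $\Lambda$ is a discrete subgroup, possibly zero. Functions on $X$ are regarded as periodic functions on $\mathbb R^d$, and points are called distinct if they are distinct modulo $\Lambda$. All functions are real. The Schrödinger equation for $N\ge3$ particles with masses $m_i>0$ and pair interaction is
$$-\sum_i m_i^{-1}\Delta_i\Psi+U\Psi=E\Psi,\qquad U=\sum_{i<j}u_{ij}(x_i-x_j).\tag{1}$$
The $u_{ij}$ are smooth on $X\setminus\{0\}$. Unless stated otherwise, (1) is imposed only at configurations of distinct points.

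Write a product of pair factors as
$$\Psi=\exp\sum_{i<j}m_im_j\,\varphi_{ij}(x_i-x_j),\qquad \varphi_{ji}(x)=\varphi_{ij}(-x).\tag{2}$$
Put $f_{ij}=(\nabla\varphi_{ij})(x_i-x_j)=-f_{ji}$ and $m=\sum m_i$. Differentiation gives
$$\frac1\Psi\sum_i\frac{\Delta_i\Psi}{m_i}=\sum_{i<j}\Big((m_i+m_j)\Delta\varphi_{ij}+m\,m_im_j|f_{ij}|^2\Big)-\sum_{i<j<k}m_im_jm_k\,|f_{ij}+f_{jk}+f_{ki}|^2.\tag{3}$$
For three particles, the interaction is therefore pairwise exactly when the functions $(\varphi_1,\varphi_2,\varphi_3)=(\varphi_{23},\varphi_{31},\varphi_{12})$ satisfy
$$|\nabla\varphi_1(x)+\nabla\varphi_2(y)+\nabla\varphi_3(z)|^2=F_1(x)+F_2(y)+F_3(z),\qquad x+y+z=0,\tag{4}$$
with some smooth $F_a$. For identical particles this becomes
$$|f(x)+f(y)+f(z)|^2=F(x)+F(y)+F(z),\qquad x+y+z=0,\tag{5}$$
where $f=\nabla\varphi$ is odd and $F$ is even.

For $d=1$, equation (5) is due to Sutherland [Su 1975] and was solved by Calogero [Ca 1975]. Its main solution comes from the identity of Frobenius and Stickelberger [FS 1880] for the Weierstrass functions,
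$$(\zeta(x)+\zeta(y)+\zeta(z))^2=\wp(x)+\wp(y)+\wp(z),\qquad x+y+z=0.\tag{6}$$
Buchstaber and Perelomov [BP 1996] solved (4) for $d=1$; see also [BB 1999]. Their nondegenerate meromorphic solutions are $\varphi_a'(x)=\alpha\zeta(x-c_a)+\beta x+\gamma_a$ with $c_1+c_2+c_3=0$. One-dimensional pair products in an external field are studied in [KW 2000].

Hamiltonians of pair products have been computed in more general settings, including $d\ge2$ [CM 1973], [KKLZ 1991], [BD 2021], [SD 2026]. They contain three-body terms, as in (3). To our knowledge, it has not been determined when these terms reduce to pair terms for $d\ge 2$, or whether higher factors can cancel them in any dimension.

**2.** For identical particles we take $m_i=1$ and $u_{ij}=u$, with $u$ even. A *state* is a smooth positive function of $N$ distinct points of $X$ that is symmetric and invariant under simultaneous translations. Normalizability will not be needed.

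A state is *regular* if
$$\log\Psi=J+\Theta,\qquad J=\sum_{i<j}\varphi_0(x_i-x_j),\tag{7}$$
where $\varphi_0$ is even and smooth on $X\setminus\{0\}$, and $\Theta$ extends to a $C^1$ function on $X^N$. The singularity of $\varphi_0$ at $0$ is arbitrary. Corollary 9 shows that regularity is automatic for several standard classes of potentials.

We prove two theorems.

**Theorem A.** *Let $N\ge3$. Let $\Psi$ be a regular state that is a product of factors, each depending on at most $(N+1)/2$ particles. Then $\Psi$ satisfies* (1) *for some pair potential $u$ and some $E$ if and only if*
$$\Psi=\prod_{i<j}\psi(x_i-x_j),$$
*where $\psi$ is an even, smooth, positive function on $X\setminus\{0\}$ of one of the following forms:*

(i) $\psi(x)=Ce^{q(x)}$, *with $q$ a quadratic form;*

(ii) $d=1$ *and* $\psi(x)=Ce^{\beta x^2+\gamma|x|}$;

(iii) $d=1$ *and* $\psi(x)=Ce^{\beta x^2}|\sigma(x;g_2,g_3)|^{\alpha}$.

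*Here the parameters are real, and $\sigma$ is the Weierstrass function, possibly degenerate. Formulas* (ii) *and* (iii) *hold for $0<|x|<L$, where $L\le\infty$ is the length of $X$.*

Equation (4) is preserved when we add an affine function to each $\varphi_a$, or one and the same quadratic form to all three. We call solutions related in this way *equivalent*. By shifting the arguments, we may study (4) near the origin.

**Theorem B.** *Smooth germs $\varphi_1,\varphi_2,\varphi_3$ at $0\in\mathbb R^d$ satisfy* (4) *if and only if, up to equivalence,*
$$\varphi_a(x)=\chi_a(\pi_ax)+\sum_{r}\varphi_{a,r}(\langle e_r,x\rangle),\qquad a=1,2,3.\tag{8}$$
*Here $\mathbb R^d=V_1\oplus V_2\oplus V_3\oplus\bigoplus_r\mathbb Re_r$ is an orthogonal decomposition, $|e_r|=1$, and $\pi_a$ is the projection onto $V_a$. The functions $\chi_a$ are arbitrary, and each triple $(\varphi_{1,r},\varphi_{2,r},\varphi_{3,r})$ satisfies* (4) *in dimension one.*

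**Proof.** Lemmas 1–3 remove the higher factors, Lemmas 4–6 lead to Theorem B, and Lemmas 7 and 8 finish Theorem A.

A *difference* of a function $\Phi$ in the variable $x_i$ is $\Phi|_{x_i=a}-\Phi|_{x_i=b}$. We say that $\Phi$ has *order at most* $K$ if its mixed differences in any $K+1$ variables vanish whenever all the points involved are distinct. A sum of functions of at most $K$ variables has order at most $K$. Differentiating the vanishing differences shows that partial derivatives do not raise the order. If $\Phi$ is continuous at collisions, the differences vanish for coinciding points too.

Part (a) of the first lemma is a standard fact about inclusion matrices [Go 1966].

**Lemma 1.** (a) *Let $D$ be a function on the $k$-element subsets of an infinite set, and let $k\le N$. If the sum of $D$ over the $k$-subsets of every $N$-element set is zero, then $D=0$.*

(b) *A symmetric $C^1$ function $\Theta$ on $X^N$ of order at most $K\le N$ has the form*
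$$\Theta=\sum_{|S|=K}\theta(x_S),\tag{9}$$
*where $\theta$ is symmetric and $C^1$. If $\Theta$ is translation invariant, so is $\theta$.*

**Proof.** (a) We use induction on $k$; the case $k=0$ is trivial. Subtract the relations for $Z\cup\{a\}$ and $Z\cup\{b\}$, where $|Z|=N-1$. The induction hypothesis gives $D(S\cup\{a\})=D(S\cup\{b\})$ for all $S$ avoiding $a$ and $b$. Hence $D$ is constant, and the constant is zero.

(b) Let $R_i$ be the substitution $x_i=0$. Expand $\Theta=\prod_i(R_i+(1-R_i))\Theta$. The terms with more than $K$ factors $1-R_i$ vanish, and each remaining term depends on at most $K$ variables. Distributing each term equally among the $K$-sets containing its variables gives (9). For the last assertion, apply (a) to the difference between $\theta$ and a translate of $\theta$. ∎

Put $Y=x_1+\dots+x_N$.

**Lemma 2.** *Let $\Theta$ be a translation-invariant function of the form* (9), *with $K\geq2$ and $2K-1\le N$. Suppose that $|\nabla\Theta|^2$ has order at most $2K-2$. Then*
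$$\Theta=P(Y)+\Theta',$$
*where $P$ is a homogeneous polynomial of degree $K$ and $\Theta'$ is a sum of $C^1$ functions of at most $K-1$ variables.*

**Proof.** Let $\nu$ be a finitely supported real measure on $\mathbb R^d$ of total mass zero, and put
$$v_\nu(x)=\int\nabla_1\theta(x,y_2,\dots,y_K)\,d\nu(y_2)\cdots d\nu(y_K).$$
Integrate
$$|\nabla\Theta|^2=\sum_i\ \sum_{S,S'\ni i}\langle\nabla_i\theta(x_S),\nabla_i\theta(x_{S'})\rangle$$
against $\nu$ in each of $x_1,\dots,x_{2K-1}$. The result is zero by hypothesis. A term survives the integration only if $S\cup S'=\{1,\dots,2K-1\}$ and $S\cap S'=\{i\}$, and each such term gives $\int|v_\nu|^2d\nu$. This proves the first of the identities
$$\int|v_\nu|^2\,d\nu=0,\qquad\int v_\nu\,d\nu=0.\tag{10}$$
The second follows from the symmetry of $\theta$ and from $\sum_j\nabla_j\theta=0$.

Now choose a measure with a single negative atom:
$$\nu=\sum_{r=1}^Kt_r(\delta_{y_r}-\delta_0),\qquad t_r>0.$$
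Since $\nu$ has mass zero, (10) gives
$$0=\int|v_\nu-v_\nu(0)|^2\,d\nu=\sum_rt_r\,|v_\nu(y_r)-v_\nu(0)|^2.$$
Thus $v_\nu(y_1)=v_\nu(0)$, which is a polynomial identity in the $t_r$. Its coefficient of $t_2\cdots t_K$ says that the gradient in $y_1$ of
$$\tilde\theta(y_1,\dots,y_K)=\int\theta\;d(\delta_{y_1}-\delta_0)\cdots d(\delta_{y_K}-\delta_0)$$
does not depend on $y_1$. The function $\tilde\theta$ is symmetric and vanishes at $y_1=0$, so it is a symmetric multilinear form.

Put $P(Y)=\tilde\theta(Y,\dots,Y)/K!$. Both $\Theta$ and $P(Y)$ differ from $\sum_{|S|=K}\tilde\theta(x_S)$ by $C^1$ terms with at most $K-1$ variables. ∎

**Lemma 3.** *If a state as in Theorem A satisfies* (1), *then $\log\Psi=\sum_{i<j}\varphi(x_i-x_j)$, where $\varphi$ is even and smooth on $X\setminus\{0\}$ and $f=\nabla\varphi$ satisfies* (5).

**Proof.** Let $\Phi=\log\Psi=J+\Theta$ have order at most $K$, where $3\le K\le(N+1)/2$. Then $\Theta$ has the form (9). By (1), the function
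$$|\nabla\Phi|^2=U-E-\Delta\Phi$$
has order at most $K$. The functions $|\nabla J|^2$ and $\langle\nabla J,\nabla\Theta\rangle$ have orders at most $3$ and $K+1$. Since $K+1\le2K-2$, Lemma 2 applies.

We obtain $\Phi=P(Y)+\Phi'$, where $\Phi'=J+\Theta'$ is a sum of functions of at most $K-1$ variables. Translation invariance of $\Phi$ gives $\sum_i\nabla_i\Phi'=-N(\nabla P)(Y)$. Therefore
$$|\nabla\Phi|^2=|\nabla\Phi'|^2-N|(\nabla P)(Y)|^2.$$
Both $|\nabla\Phi|^2$ and $|\nabla\Phi'|^2$ have order at most $2K-3$, so the same is true of $|(\nabla P)(Y)|^2$. This is a form of degree $2K-2$ in $Y$. Its mixed difference in $2K-2$ variables is $(2K-2)!$ times its polarization, evaluated at the increments. Hence $P=0$, and $\Phi$ has order at most $K-1$.

Repeating the argument, we reach order two. By Lemma 1(b), $\Phi=\sum_{i<j}\varphi(x_i-x_j)$ with $\varphi$ even and $C^1$ away from $0$. Average $\Phi$ over $x_3,\dots,x_N$ with smooth weights supported in small disjoint balls away from $x_1$ and $x_2$. Every term other than $\varphi(x_1-x_2)$ becomes smooth, so $\varphi$ is smooth away from $0$.

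By (1) and (3),
$$\sum_{i<j<k}|f_{ij}+f_{jk}+f_{ki}|^2=\sum_{i<j}w(x_i-x_j)$$
with an even function $w$, smooth away from $0$. Lemma 1(a) now gives (5) with $F=w/(N-2)$. ∎

We turn to equation (4). Let $A_1(x)$, $A_2(y)$, $A_3(z)$ be the Hessian matrices of $\varphi_1,\varphi_2,\varphi_3$, and put
$$B_1=A_2-A_3,\qquad B_2=A_3-A_1,\qquad B_3=A_1-A_2.$$
The next lemma uses the differentiations of [BP 1996, Lemma 1]. For $d=1$ it gives the determinant equation of that paper.

**Lemma 4.** *If* (4) *holds, the matrices $B_a$ commute, and for all vectors $v_1,v_2,v_3$,*
$$D^3\varphi_1(B_1v_1,v_2,v_3)+D^3\varphi_2(v_1,B_2v_2,v_3)+D^3\varphi_3(v_1,v_2,B_3v_3)=0.\tag{11}$$

**Proof.** Let $s$ be the sum of the three gradients, with $z=-x-y$. Differentiate (4) in $x$ along $v_2$ and in $y$ along $v_1$:
$$-\langle B_2v_2,B_1v_1\rangle+D^3\varphi_3(v_1,v_2,s)=\tfrac12D^2F_3(v_1,v_2).\tag{12}$$
The first term must be symmetric in $v_1,v_2$. So $B_1$ and $B_2$ commute, and hence they commute with $B_3=-B_1-B_2$. Applying $\partial_x-\partial_y$ along $v_3$, which fixes $z$, gives (11). ∎

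Until the end of Lemma 6 we assume only the conclusions of Lemma 4, on an open set of triples $(x,y,z)$ with sum zero.

The joint eigenvalues $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ of the $B_a$ lie in the plane
$$\Pi=\{\lambda\in\mathbb R^3:\lambda_1+\lambda_2+\lambda_3=0\}.$$
We call the three lines $\Pi_a=\{\lambda\in\Pi:\lambda_a=0\}$ the *axes*. Let $T=(D^3\varphi_1,D^3\varphi_2,D^3\varphi_3)$, a symmetric trilinear form with values in $\mathbb R^3$. Three joint eigenvalues, not all equal, are *linked* if $T$ is nonzero on the product of their eigenspaces.

On an open dense set the following data are locally constant: the multiplicities, the axes containing each eigenvalue, and the list of linked triples. We work near a point of this set. Choose a smooth orthonormal eigenframe $e_1,\dots,e_d$. Denote the eigenvalue of $e_i$ by $\lambda(i)$, and write $T(ijk)=T(e_i,e_j,e_k)$, with coordinates $T_a(ijk)$.

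For $\tau\in\mathbb R^3$ and $\xi\in\Pi$ put
$$\hat\tau\,\xi=(\tau_2\xi_2-\tau_3\xi_3,\ \tau_3\xi_3-\tau_1\xi_1,\ \tau_1\xi_1-\tau_2\xi_2).$$
The map $\tau\mapsto\hat\tau$ identifies $\mathbb R^3$ with the traceless endomorphisms of $\Pi$. For nonzero $n\in\Pi$ put $n^*=(n_2n_3,n_3n_1,n_1n_2)$. Then
$$\widehat{n^*}\,\xi=[\xi,n]\,n,$$
where $[\xi,n]$ is the common value of the three coordinates of the vector product $\xi\times n$. A traceless endomorphism of rank one has its image equal to its kernel. Hence, if the image or the kernel of $\hat\tau$ is $\mathbb Rn$, then $\tau$ is a multiple of $n^*$.

For $\xi\in\Pi$, let $\partial_{\xi,k}$ be the derivative along the displacement $(\xi_1e_k,\xi_2e_k,\xi_3e_k)$ of $(x,y,z)$. Differentiating the eigenvalue equations gives
$$\widehat{T(ijk)}\,\xi=\delta_{ij}\,\partial_{\xi,k}\lambda(i)+\langle\partial_{\xi,k}e_i,e_j\rangle\,(\lambda(i)-\lambda(j)).\tag{13}$$
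Summing (11) over the cyclic permutations of $e_i,e_j,e_k$ gives
$$T(ijk)\cdot(\lambda(i)+\lambda(j)+\lambda(k))=0.\tag{14}$$
We record four consequences.

(P1) If $i\ne j$ and $\lambda(i)=\lambda(j)$, then $T(ijk)=0$.

(P2) If $\lambda(i)\in\Pi_b$, its derivatives lie in $\Pi_b$, so $T_a(iik)=0$ for $a\ne b$. If $\lambda(i)=0$, then $T(iik)=0$.

(P3) If $n=\lambda(i)-\lambda(j)\ne0$, then $T(ijk)=c\,n^*$ for some $c$, and $\langle\partial_{\xi,k}e_i,e_j\rangle=c\,[\xi,n]$.

(P4) A linked triple $(\lambda,\mu,\rho)$ lies on a line, and the direction $n$ of this line satisfies $n^*\cdot(\lambda+\mu+\rho)=0$. If $n_b=0$, the line is $\Pi_b$, and only the coordinate $T_b$ is nonzero on these eigenspaces.

We call a linked triple *oblique* if $n_1n_2n_3\ne0$. In that case $n^*\cdot n=3n_1n_2n_3\neq0$. By (P4), two distinct members of an oblique triple can be completed to a linked triple in only one way.

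The next proof follows the pattern of Cartan's identity for isoparametric hypersurfaces: we differentiate a vanishing component in a moving frame and obtain a sum of squares.

**Lemma 5.** *There are no oblique triples.*

**Proof.** Write $\lambda\to\mu$ if $(\lambda,\lambda,\mu)$ is oblique. Then $(\lambda,\mu,\mu)$ is not linked. With $n=\lambda-\mu$, property (P4) reads
$$\sum_a\mu_a/n_a=-2.\tag{15}$$
In particular $n^*\cdot\mu\ne0$. By (14), we obtain:

$(*)$ If $\lambda\to\mu$ and $\lambda(k)=\mu$, then $T(kkk)$ is not a nonzero multiple of $(\lambda-\mu)^*$.

Relation (15) holds on an open set. Differentiating it gives
$$\ell(\partial\mu)=\ell'(\partial\lambda),\qquad \ell(\eta)=\sum_a\frac{\lambda_a\eta_a}{n_a^2},\quad\ell'(\eta)=\sum_a\frac{\mu_a\eta_a}{n_a^2},\quad\ell'(n)=-2.\tag{16}$$

*Step 1. There is no chain $\lambda\to\mu\to\rho$.*

Suppose there is one. By (P1), we can choose $i,k$ with $\lambda(i)=\lambda$, $\lambda(k)=\mu$ and $T(iik)=c\,n^*\ne0$. By (13) and (16),
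$$\ell\big(\widehat{T(kkk)}\,\xi\big)=-2c\,[\xi,n].$$
So the kernel of $\widehat{T(kkk)}$ is contained in $\mathbb Rn$.

Since $(\mu,\rho,\rho)$ is not linked, $\partial_{\xi,k}\rho=0$. Relation (16) for the arrow $\mu\to\rho$ then shows that a nonzero linear form on $\Pi$ annihilates the image of $\widehat{T(kkk)}$. The kernel is therefore exactly $\mathbb Rn$, which contradicts $(*)$.

*Step 2. An eigenvalue $\lambda$ from which no arrow starts belongs to no oblique triple.*

Suppose that $(\lambda,\mu,\rho)$ is oblique. Then $\mu\ne\lambda$ and $\rho\ne\lambda$. Put $n=\lambda-\mu$. Choose $i,k$ with $\lambda(i)=\lambda$ and $\lambda(k)=\rho$ such that the numbers $c_l$ defined by
$$T(ilk)=c_l\,n^*\qquad(\lambda(l)=\mu)$$
are not all zero. For all other $l$ we have $T(ilk)=0$. In particular, $T(iik)$ vanishes identically.

Fix $a$ and a nonzero $\xi\in\Pi_a$. The derivative $\partial=\partial_{\xi,k}$ does not move the argument of $\varphi_a$. Applying it to $T_a(iik)=0$ and using (P3), we get
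$$2\,[\xi,n]\,n^*_a\sum_lc_l^2+\sum_l\langle\partial e_k,e_l\rangle\,T_a(iil)=0.\tag{17}$$
The first term is nonzero, because $n$ lies on no axis.

If $\lambda\in\Pi_b$, take $a\ne b$. The second sum vanishes by (P2), a contradiction.

If $\lambda$ lies on no axis, then (P1), (P4) and the absence of arrows give $T(iil)=0$ for all $l\ne i$. The second sum is then $-\langle\partial e_i,e_k\rangle T_a(iii)$. If $\rho\ne\mu$, then $T(ikk)=0$, so this expression vanishes by (P3), again a contradiction. If $\rho=\mu$, then (17) for $a=1,2,3$ gives
$$c_k\,T(iii)=2\Big(\sum_lc_l^2\Big)n^*.$$
This contradicts $(*)$ for the arrow $\mu\to\lambda$.

The end of an arrow belongs to an oblique triple, so the two steps show that there are no arrows. Step 2 then applies to every eigenvalue. ∎

**Lemma 6.** *For $a\ne b$, every directional derivative of $A_a$ commutes with every directional derivative of $A_b$.*

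**Proof.** By symmetry and continuity, we may take $a=1$, $b=2$ and work in the frame above. It suffices to show that
$$\sum_lT_1(ijl)\,T_2(kml)=0\quad\text{unless }i=j=k=m,\tag{18}$$
because the product of the two derivatives is then a symmetric matrix.

Let $I_0$ be the set of indices with $\lambda(i)=0$, and $I_b$ the set with $\lambda(i)\in\Pi_b\setminus\{0\}$. Lemma 5 and (P1), (P2), (P4) give the following facts:

- If $\lambda(i)$ lies on no axis, then $T(ijk)=0$ unless $i=j=k$.
- If $i\in I_b$ with $b\neq0$, only the $b$-th coordinate of $T(ijk)$ can be nonzero.
- If $i,j\in I_0$, then $T(ijk)=0$.

Thus only the case $i,j\in I_1$ and $k,m\in I_2$ of (18) needs proof, and only $l\in I_0$ contribute to the sum.

In this case $D^3\varphi_1(\cdot,\cdot,e_k)$ vanishes identically. Apply $\partial=\partial_{\xi,m}$, with $\xi=(0,1,-1)$, to $T_1(ijk)=0$. This gives
$$\sum_{l\in I_0\cup I_1}\langle\partial e_k,e_l\rangle\,T_1(ijl)=0.$$
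For $l\in I_1$ we have $T(klm)=0$, so $\langle\partial e_k,e_l\rangle=0$ by (P3). For $l\in I_0$, the first coordinate of (13) gives $\langle\partial e_k,e_l\rangle=T_2(kml)/\lambda_1(k)$, where $\lambda_1(k)\neq0$. This proves (18). ∎

**Proof of Theorem B.** Functions of the form (8) satisfy (4) by orthogonality.

Conversely, let (4) hold near the origin. Let $\mathcal A_a$ be the span of the matrices $\partial_vA_a(x)$, where $v\in\mathbb R^d$ and $x$ ranges over a small ball. Any two of $x,y,z$ are independent, so Lemma 6 shows that $\mathcal A_a$ and $\mathcal A_b$ commute for $a\ne b$. We shall use the symmetry
$$(\partial_vA_a)\,v'=(\partial_{v'}A_a)\,v.\tag{19}$$

Decompose $\mathbb R^d$ into orthogonal subspaces $W$ that are irreducible under $\mathcal A_1+\mathcal A_2+\mathcal A_3$. Then $D^3\varphi_a(W,W^\perp,\cdot)=0$.

We claim that if $\dim W\ge2$, at most one $\mathcal A_a$ is nonzero on $W$. Suppose $\mathcal A_1W\ne0$. Choose an $\mathcal A_1$-irreducible subspace $W'\subset W$ with $\mathcal A_1W'=W'$. By (19), $W'$ is the sum of the images of the matrices $\partial_vA_1(x)$ with $v\in W'$. These images are invariant under $\mathcal A_2$ and $\mathcal A_3$, so $W'=W$. The symmetric matrices in $\mathcal A_2$ and $\mathcal A_3$ therefore act on $W$ as scalars. Applying (19) to independent vectors of $W$ shows that these scalars are zero.

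Let $W_a$ be the sum of the subspaces on which only $\mathcal A_a$ is nonzero. Take $v_2,v_3\in W_1$ in (11). We get $D^3\varphi_1(B_1v_1,v_2,v_3)=0$. The restriction of $B_1$ to $W_1$ is constant, and $\mathcal A_1W_1=W_1$. Hence $B_1W_1=0$. In the same way, $B_aW_a=0$ for every $a$.

Next let $\mathbb Re$ be a summand on which at least two of the $\mathcal A_a$ are nonzero, say $\mathcal A_1$ and $\mathcal A_2$. Take $v_2=v_3=e$ and $v_1\perp e$ in (11). This shows that the constant $\langle e,B_1v_1\rangle$ is zero. Thus $\mathbb Re$ is invariant under $B_1$. It is likewise invariant under $B_2$, and so under $B_3$.

Let $B_a^0$ be the values of the $B_a$ at the origin. Define $V_a$ as the smallest subspace that contains $W_a$ and is invariant under these three commuting matrices. Then $B_a^0V_a=0$. For $w_1\in W_1$, $w_2\in W_2$ and any polynomial $p$,
$$\langle p(B_1^0,B_2^0)\,w_1,w_2\rangle=p(0,0)\,\langle w_1,w_2\rangle=0.$$
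The same holds for the other pairs of indices. Hence the $V_a$ are mutually orthogonal, and they are orthogonal to the invariant lines just found. All the $\mathcal A_a$ vanish on the remaining orthogonal complement, which we split into common eigenlines of the $B_a^0$.

Subtract from all three functions the quadratic form with Hessian $A_3(0)$. Their Hessians become block diagonal, so each $\varphi_a$ is a sum of functions on the blocks. On $V_a$, the two functions other than $\varphi_a$ have the same constant Hessian, and a further equivalence removes them. This gives (8). Restricting (4) to $\mathbb Re_r$ gives the one-dimensional equations. ∎

It remains to solve (5) on all of $X\setminus\{0\}$, with no assumption about the behaviour at $0$.

**Lemma 7.** *If $d\ge2$, the function $\varphi$ of Lemma 3 is a quadratic form plus a constant.*

**Proof.** By Lemma 6 and continuity, all derivatives of the Hessian of $\varphi$, at all points of $\mathbb R^d\setminus\Lambda$, commute with each other. In suitable orthonormal coordinates we therefore have $\partial_i\partial_j\partial_k\varphi=0$ unless $i=j=k$.

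The off-diagonal entries of the Hessian are thus constant. For $j\ne i$, the entry $\partial_i^2\varphi$ is constant on segments parallel to the $j$-th axis. Every point of a small punctured ball about $0$ is joined to the boundary by such a segment avoiding $0$. Hence the Hessian is bounded near $0$, and $f$ has a limit there. The limit is zero because $f$ is odd.

Let $z\to0$ in (5) with $x$ fixed. We find $F(z)\to-2F(x)$ for every $x$, which forces $F=0$. Then $f(x+y)=f(x)+f(y)$, so $f$ is linear. ∎

The one-dimensional solutions are known, and the expansion below is the method of [Ca 1975]. We include it because we allow arbitrary singularities.

**Lemma 8.** *If $d=1$, then $\psi=e^\varphi$ has the form* (ii) *or* (iii).

**Proof.** Put $D=f(x+t)-f(x-t)$, where $0<x-t<x+t<L$. Write (5) at the arguments $2t,\ x-t,\ -x-t$ and differentiate in $x$:
$$2\,(D-f(2t))\,\partial_xD=F'(x+t)+F'(x-t).\tag{20}$$
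If $f''=0$ on $(0,L)$, we obtain (ii).

Otherwise, solve (20) for $f(2t)$ at a point $x$ with $f''(x)\ne0$. This shows that, for small $t>0$, the function $tf(2t)$ is the restriction of a smooth even function. Thus
$$f(x)=\alpha/x+2\beta x+O(x^3),$$
and this expansion may be differentiated. For arbitrary $x\in(0,L)$, the coefficients of $t^0$ and $t^2$ in (20) give
$$F'=-\alpha f'',\qquad\alpha f''''=12\,(2\beta-f')\,f''.$$
If $\alpha=0$, then $(2\beta-f')^2$ is constant and $f''=0$, which we have excluded.

So $p=(2\beta-f')/\alpha$ satisfies $p'''=12pp'$. Integrating twice gives $p'^2=4p^3-g_2p-g_3$. Since $p\sim x^{-2}$ at $0$, we have $p=\wp$. Therefore $f=\alpha\zeta+2\beta x$, which is (iii). ∎

**Proof of Theorem A.** Necessity follows from Lemmas 3, 7 and 8. By (3), sufficiency amounts to (5). In case (i), it holds with $F=0$. For $d=1$, lift three distinct points of $X$ to an interval of length less than $L$. Then (5) holds with $F=\gamma^2$ in case (ii), and with $F=\alpha^2\wp$ in case (iii), by (6). ∎

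For the following potentials the regularity hypothesis can be dropped.

**Corollary 9.** *Near $0$, let $u$ be the sum of a bounded function and either $c/|x|$ (if $d\ge2$) or $c\,\delta(x)$ (if $d=1$). Then every state that solves* (1) *weakly in $H^1_{\rm loc}(X^N)$ is regular.*

*If, moreover, $d\ge2$ and $u$ is not a polynomial of degree at most two, no such state is a product of factors involving at most $(N+1)/2$ particles each. On a flat torus of dimension at least two, this applies to the ground state for every nonconstant potential of this kind.*

**Proof.** We use the substitution of [HHS 2001]. Choose $\varphi_0$ equal near $0$ to a suitable multiple of $|x|$, so that $b=U-\Delta J$ is locally bounded. The function $\chi=e^{-J}\Psi$ is then a weak solution of
$$\Delta\chi+2\langle\nabla J,\nabla\chi\rangle+(|\nabla J|^2-b+E)\,\chi=0.$$
The coefficients are locally bounded. Interior elliptic estimates give $\chi\in W^{2,p}_{\rm loc}$ for every finite $p$, and Harnack's inequality gives $\chi>0$ everywhere [GT 1983, Chapters 8 and 9]. Hence $\Theta=\log\chi$ is $C^1$.

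The second assertion follows from Theorem A, since by (3) and Lemma 1(a) a Gaussian has a quadratic potential. On a torus the ground state is unique and positive, so it is symmetric and translation invariant. ∎

For central pair factors we also obtain a complete answer for any number of different particles.

**Corollary 10.** *Let $d\ge2$ and $N\ge3$, with arbitrary masses. Let the $\varphi_{ij}$ in* (2) *be smooth radial functions on $\mathbb R^d\setminus\{0\}$. Then $\Psi$ satisfies an equation* (1) *if and only if the following holds: whenever $\varphi_{ij}$ is not of the form $\beta|x|^2+\gamma$, the functions $\varphi_{ik}$ and $\varphi_{jk}$ are of this form, with a common coefficient $\beta$, for each $k\ne i,j$.*

**Proof.** Under this condition each triple satisfies (4), so (3) gives sufficiency.

Conversely, differentiate (3) once in each of $x_i,x_j,x_k$. Only the term of this triple survives, and we obtain (11) for it. Equation (11) says that the left side of (12) is locally constant when $z$ is fixed. Up to a constant factor, its skew part is
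$$[A_1,A_2]+[A_2,A_3]+[A_3,A_1].$$
By cyclic symmetry and the connectedness of the configuration space, this matrix is constant. It vanishes at collinear configurations, where the Hessians of radial functions commute. Thus the $B_a$ commute, and Lemma 6 applies.

Define $\mathcal A_a$ as before, now over $\mathbb R^d\setminus\{0\}$. Suppose that $\varphi_1$ is not quadratic. By (19), $\mathcal A_1$ contains a nonscalar matrix. Since $\mathcal A_1$ is $O(d)$-invariant, it contains all traceless symmetric matrices. Hence $\mathcal A_2$ and $\mathcal A_3$ consist of scalars, and they vanish by (19). So $\varphi_2$ and $\varphi_3$ are quadratic, $B_1$ is constant, and (11) gives $B_1=0$. ∎

For $d=1$, Theorem A needs some hypothesis at collisions. The state with
$$\log\Psi=\sum_{i<j<k}\big(3\max(x_i,x_j,x_k)-x_i-x_j-x_k\big)$$
is not a pair product, yet it satisfies (1) with $u=0$ away from collisions. We do not know whether regularity is needed for $d\ge2$. For potentials more singular than those of Corollary 9, it remains an assumption on the form of the wave function. We make no claim about factors involving more than $(N+1)/2$ particles.

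## Appendix

On a compact space with smooth potentials, neither translation invariance nor flatness is needed. The positivity argument of Lemma 2 is replaced by the Hamilton–Jacobi equation.

**Theorem C.** *Let $M$ be a closed connected Riemannian manifold of positive dimension, and let $\Psi$ be a smooth positive symmetric function on $M^N$. If $\log\Psi$ has order exactly $K$, where $2\le K\le(N+1)/2$, then $\Delta\Psi/\Psi$ has order exactly $2K-1$.*

*In particular, let $N\ge3$ bosons on $M$ move in a smooth external field, with a smooth symmetric pair potential $u(x,y)$. Their ground state is a product of factors involving at most $(N+1)/2$ particles each only if $u(x,y)=a(x)+a(y)$.*

**Proof.** The proof of Lemma 1(b), with any base point in $M$, represents $\Theta=\log\Psi$ in the form (9) with $\theta$ smooth. So $\Delta\Psi/\Psi=\Delta\Theta+|\nabla\Theta|^2$ has order at most $2K-1$. Suppose that its order is smaller. Since $K\le2K-2$, the order of $|\nabla\Theta|^2$ is then at most $2K-2$.

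For a measure $\nu=\sum_rt_r\delta_{y_r}$ of mass zero, put
$$w_\nu(x)=\int\theta(x,\cdot)\,d\nu^{K-1},\qquad\theta_\nu(x,y)=\int\theta(x,y,\cdot)\,d\nu^{K-2}.$$
The first identity in (10) did not use translation invariance, so $\int|\nabla w_\nu|^2d\nu=0$. Vary $\nu$ in the direction $\delta_x-\delta_{x'}$. It follows that
$$\tfrac12|\nabla w_\nu(x)|^2+(K-1)\int\langle\nabla_y\theta_\nu(x,y),\nabla w_\nu(y)\rangle\,d\nu(y)\tag{21}$$
does not depend on $x$.

Keep the masses $t_r$ fixed and let the atoms move by $\dot y_r=\nabla w_\nu(y_r)$. Since $M$ is compact, the motion exists for all times $t$. The second term of (21) is the time derivative of $w_{\nu(t)}(x)$. After subtracting a function of $t$ from $w_{\nu(t)}$, we therefore obtain a smooth solution of
$$\partial_tw+\tfrac12|\nabla w|^2=0\qquad\text{on }\mathbb R\times M.$$
Its oscillation over $M$ is bounded uniformly in $t$, because $\theta$ is bounded.

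Along each curve $\dot x=\nabla w(t,x)$, the quantity $|\nabla w|^2$ is constant and $dw/dt=\frac12|\nabla w|^2$. Thus $w$ stays constant along a curve that starts at a critical point of $w(0,\cdot)$, and grows linearly along a curve that starts anywhere else. Critical points exist, so the bound on the oscillation forces $w_\nu$ to be constant.

Hence $\int\theta\,d\nu^K=0$ for every such $\nu$. By polarization, all $K$-fold mixed differences of $\theta$ vanish, and $\Theta$ has order less than $K$. This contradiction proves the first assertion.

In the second assertion, $\Delta\Psi/\Psi$ has order at most two. So $\log\Psi$ has order at most one, and the same is then true of $\Delta\Psi/\Psi$. ∎

Translation invariance and compactness cannot both be dropped. On $\mathbb R^N$, put $t=N^{-1/2}\sum x_i$ and $r^2=\sum x_i^2$. The cubic $\Theta=4t^3-3tr^2$ is a known solution of $|\nabla\Theta|^2=9r^4$ (see [Tk 2010]). It has order three, while $e^{-\Theta}\Delta e^{\Theta}$ has order two.
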